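\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\oa}{{\bar 0}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Sk}{\operatorname{Sk}}

\begin{document}

\title[Twisting Whittaker modules for queer Lie superalgebras]{Twisting Whittaker Modules into Category $\mc O$ for Finite $W$-Algebras of Queer Lie Superalgebras}
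\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Cheng proved that generalized Whittaker modules over $\mf q(n)$ form a category equivalent to the category $\mc O$ of a finite $W$-superalgebra, and expressed its Verma multiplicities through the BGG category of $\mf q(n)$. Their argument rests on a Losev-type decomposition of completed quantum algebras. We give a proof without deformation quantization or completed algebras. The equivalence is Skryabin's functor, preceded by a twist with an automorphism of $U(\mf q(n))$. This automorphism is a finite product of exponentials $\exp\ad(x^2/2)$ with $x$ nilpotent.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\g$ be a reductive Lie algebra and $e\in\g$ a nilpotent element. Skryabin \cite{Sk02}, extending a theorem of Kostant \cite{Ko78}, identified the modules over the finite $W$-algebra $U(\g,e)$ with the $\g$-modules on which a certain shifted subalgebra $\mf m_\chi$ acts locally nilpotently. Brundan, Goodwin and Kleshchev \cite{BGK08} introduced a category $\mc O$ for $U(\g,e)$. For $e$ principal in a Levi subalgebra, they conjectured that it is equivalent to a category of Whittaker modules of the kind studied by McDowell \cite{Mc85}, Mili\v{c}i\'c--Soergel \cite{MS97} and Backelin \cite{B97}. These modules are defined by a different subalgebra $\mf n$, which in general neither contains $\mf m$ nor is contained in it. Losev \cite{Lo12} proved the conjecture with his decomposition theorem \cite{Lo10}, which factors a completion of $U(\g)$ into completions of $U(\g,e)$ and of a Weyl algebra.

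The super versions take the same route. Shu and Xiao \cite{SX20} proved the decomposition for basic Lie superalgebras, and Cheng and Wang \cite{CW24} deduced the equivalence. Chen and Cheng \cite[Theorem 25]{CC25} then treated the queer Lie superalgebra $\mf q(n)$, whose finite $W$-superalgebras were defined by Zhao \cite{Zh14}. Their proof involves a formal Darboux--Weinstein theorem, its equivariant quantization by star products, the identification of the quantized slice with the $W$-superalgebra, and a comparison of completions. For the minimal nilpotent orbit of a simple Lie algebra, Liu \cite{Li26} has recently obtained an explicit decomposition in which a localization takes the place of the completion.

\subsection{The goal}
Our aim is a short proof of \cite[Theorem 25]{CC25}, which is Theorem \ref{thm:main} below. No decomposition theorem is needed, and no result of \cite{CC25} is used.

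\subsubsection{The equivalence}
One can pass from $\mf m$ to $\mf n$ by moves of two kinds: adjoin a vector $y$, or replace a vector $x$ by a vector $y$ with $\chi([x,y])=1$. For even $x$ and $y$, the second move is a Fourier transform in a Weyl algebra. The main observation is that this Fourier transform lifts to the automorphism
\[
\exp\ad(x^2/2)\circ\exp\ad(y^2/2)
\]
of $U(\g)$ itself. For odd $x$ and $y$ no automorphism is required. Hence a twist of the universal Whittaker module for $\mf n$ is a quotient of the one for $\mf m$. A degree argument shows that, under Skryabin's equivalence, this quotient is $W/WW_{>0}$, where $W$ is the $W$-superalgebra (Proposition \ref{prop:key}). This one isomorphism gives the equivalence, identifies the Cartan subquotient of $W$, and matches the standard modules.

\subsubsection{Multiplicities}
In \cite{CC25} the multiplicity formula relies on a Serre quotient theorem for the super Backelin functor \cite[Theorem 33]{CC23} and on a computation in Grothendieck groups. We apply Backelin's functor only for the even part of the Levi subalgebra, one eigenspace at a time. It then visibly commutes with parabolic induction, and its effect on simple modules follows quickly from Soergel's Endomorphismensatz.

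\subsubsection{Sources and scope}
The passage from $\mf m$ to $\mf n$ is adapted from Gomez, Gourevitch and Sahi \cite{GGS17}. They deform a grading in the same way to compare Whittaker models over local fields, using the Stone--von Neumann theorem at each step; see also the root exchange of \cite{GRS11}. Automorphisms of the form $\exp\ad(x^m)$ were used for the Weyl algebra and for $\mf{sl}(2)$ by Dixmier \cite{D68,D73} and Joseph \cite{J76}. To our knowledge they have not been applied to the present problem.

Apart from textbook material and the facts entering the definitions, we quote Skryabin's equivalence for $\mf q(n)$ and the classical results on reductive Lie algebras listed in Subsection \ref{sec:classical}. As in \cite{Lo12,CC25}, the equivalence and the identification of the Cartan subquotient are constructed in the course of the proof, and the theorem refers to these constructions. We do not compare ours with those of \cite{CC25}, and we do not reprove the decomposition theorem.

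\subsection{Organization}
Section \ref{sec:pre} fixes notation and states the classical results we use. Section \ref{sec:whit} treats Whittaker modules and their multiplicities. Section \ref{sec:W} constructs the twist and proves the main theorem; up to Proposition \ref{prop:equiv} it uses only definitions from Section \ref{sec:whit}.

\section{Preliminaries}\label{sec:pre}

All algebras are over $\C$. Modules and submodules are $\Z_2$-graded, and the morphisms in our categories are even. We write $\Hom$ for the space of module maps of either parity, with no signs, and we let endomorphisms act on the right. In multiplicities a simple module is identified with its parity shift. The center of $U(\mf s)$ is denoted by $Z(\mf s)$.

\subsection{The queer Lie superalgebra and its gradings}
Let $\g=\mf q(n)$ be the Lie superalgebra of matrices $\left(\begin{smallmatrix}A&B\\B&A\end{smallmatrix}\right)$ with $A,B\in\mf{gl}(n)$, and put $U=U(\g)$. The odd trace $\mathrm{otr}$ sends such a matrix to $\mathrm{tr}\,B$. Let $\h$ be the Cartan subalgebra with $A,B$ diagonal.

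Fix a nilpotent element $E\in\g_\ob$, and let $e\in\g_\oa$ be given by the same $n\times n$ matrix. Put $\chi(x)=\mathrm{otr}(Ex)$ and $\omega(x,y)=\chi([x,y])$. Let $\{e,h,f\}$ be an $\mf{sl}(2)$-triple with $h\in\h_\oa$ (take $h=0$ if $E=0$). Let $\theta\in\h_\oa$ commute with $E$ and have integer eigenvalues on $\g$. Set
\[
\g(i,j)=\{x\in\g\mid [h,x]=ix,\ [\theta,x]=jx\}.
\]
The parts of $\g$ with $j<0$, $j=0$ and $j>0$ are denoted by $\mf u^-$, $\mf l$ and $\mf u$, and $\mf p=\mf l\oplus\mf u$. As in \cite[Theorem 25]{CC25}, we assume that $E$ is principal in $\mf l$, which is a direct sum of queer Lie superalgebras. We use three properties of the bigrading.
\begin{itemize}
\item[(G1)] $\chi$ vanishes on $\g_\ob$, and on $\g(i,j)$ unless $(i,j)=(-2,0)$.
\item[(G2)] The radical of $\omega$ lies in $\bigoplus_{i\ge0,\,j}\g(i,j)$.
\item[(G3)] $\g(-1,0)=0$.
\end{itemize}
Here (G1) is immediate, (G2) says that the Dynkin grading is good \cite[Section 2.2]{Zh14}, and (G3) holds because a principal grading is even.

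Choose a $\theta$-stable $\Z_2$-graded Lagrangian subspace $l$ of $\bigoplus_j\g(-1,j)$, and put
\[
\mf m=l\oplus\bigoplus_{i\le-2,\,j}\g(i,j),\qquad
\un{\mf m}=\bigoplus_{i\le-2}\g(i,0),\qquad
\mf n=\un{\mf m}\oplus\mf u.
\]
Then $\mf n$, which is called $\wt{\mf m}$ in \cite{CC25}, is the nilradical of a Borel subalgebra. Highest weights are taken with respect to it. Put $\zeta=\chi|_{\mf n_\oa}$ and $\mf k=\mf l_\oa$. The character $\zeta$ is non-zero exactly on the simple root spaces of $\mf k$.

\subsection{Whittaker vectors}
Call a subalgebra $\mf a\subseteq\g$ \emph{admissible} if it is $\theta$-stable, acts nilpotently on $\g$, and satisfies $\chi([\mf a,\mf a])=0$. Examples are $\mf m$, $\un{\mf m}$ and $\mf n$. For such $\mf a$ and a $\g$-module $M$, set
\[
\mf a_\chi=\{x-\chi(x)\mid x\in\mf a\},\qquad Q_{\mf a}=U/U\mf a_\chi,\qquad
M^{\mf a}=\{v\in M\mid \mf a_\chi v=0\}.
\]
Thus $M^{\mf a}=\Hom(Q_{\mf a},M)$. Let $1_{\mf a}$ be the canonical generator of $Q_{\mf a}$. Since $[\theta,\mf a]\subseteq\mf a\cap\ker\chi$, right multiplication by $\theta$ is an endomorphism of $Q_{\mf a}$.

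Given a module $X$ over any superalgebra, we say that a module $M$ is \emph{$X$-torsion} if $\Hom(X,M')\ne0$ for every non-zero quotient $M'$ of $M$.

\begin{lem}\label{lem:torsion}
In any $\g$-module $M$, the vectors killed by a power of $\mf a_\chi$ form a submodule $M'$, and $(M/M')^{\mf a}=0$. The following are equivalent:
\begin{itemize}
\item[(a)] $M=M'$;
\item[(b)] $x-\chi(x)$ is locally nilpotent on $M$ for each $x\in\mf a_\oa$;
\item[(c)] $M$ is $Q_{\mf a}$-torsion.
\end{itemize}
\end{lem}

\begin{proof}
The space $M'$ is a submodule because $\mf a$ acts nilpotently on $\g$. If $\mf a_\chi v\subseteq M'$, then $v\in M'$ because $\dim\mf a<\infty$. This gives the first claim and (c)$\Rightarrow$(a). Condition (a) passes to quotients and yields a Whittaker vector in each non-zero one, so (a)$\Rightarrow$(c). Clearly (a)$\Rightarrow$(b). Under (b), each $U(\mf a)v$ is finite-dimensional by the PBW theorem. An odd $x\in\mf a$ is nilpotent on it, as $2x^2=[x,x]\in\mf a_\oa\cap\ker\chi$. Engel's theorem now gives (a).
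\end{proof}

We call such modules \emph{$\mf a$-Whittaker}. The module $Q_{\mf a}$ is one of them. The same terminology and lemma apply to $\mf l$, $\g_\oa$ and $\mf k$ in place of $\g$.

\subsection{Results on reductive Lie algebras}\label{sec:classical}
Call a weight \emph{$\mf k$-integral} if it is integral on the coroots of $\mf k$. Let $\mc O_{\rm int}(\mf k)$ be the BGG category of $\mf k$-modules with such weights. Its blocks are indexed by central characters, and each contains exactly one simple Verma module. For a weight module $X$, let $\ov X$ be the product of its weight spaces.
\begin{itemize}
\item[(R1)] Let $\mf r$ be $\g_\oa$ or $\mf k$. If $Z(\mf r)$ is locally finite on $X$ and $F$ is a finite-dimensional weight module, then $Z(\mf r)$ is locally finite on $F\otimes X$ \cite{Ko75}.
\item[(R2)] A finitely generated $\mf n_\oa$-Whittaker $\g_\oa$-module $X$ on which $Z(\g_\oa)$ is locally finite has finite length, and $\dim X^{\mf n_\oa}<\infty$ \cite{Mc85}; see also \cite[Theorem 2.6]{MS97}.
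\item[(R3)] The functor $X\mapsto X^{\un{\mf m}_\oa}$ is an equivalence from $\un{\mf m}_\oa$-Whittaker $\mf k$-modules to $Z(\mf k)$-modules \cite{Ko78,Sk02}.
\item[(R4)] Fix a block of $\mc O_{\rm int}(\mf k)$, and let $P$ be the projective cover of its simple Verma module. On this block there is a natural isomorphism $\ov X{}^{\,\un{\mf m}_\oa}\cong\Hom(P,X)$ \cite[Corollary 5.4]{B97}; see also \cite{AB21}. The map $Z(\mf k)\to\End(P)$ is surjective \cite{So90}.
\end{itemize}
By naturality, the isomorphism in (R4) is $Z(\mf k)$-linear.

\section{Whittaker modules}\label{sec:whit}

\subsection{Four Whittaker categories}
Let $\wt{\mf{Wh}}(\theta,E)$ be the category of finitely generated $\mf n$-Whittaker $\g$-modules. It has the following full subcategories. The category $\mf{Wh}(\theta,E)$ is defined by the condition $\dim M^{\mf n}<\infty$. The McDowell--Mili\v{c}i\'c--Soergel category $\mc N(\zeta)$ is defined by local finiteness over $Z(\g_\oa)$; by Lemma \ref{lem:torsion} this is the usual definition.

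For the last one, let $\widehat Z$ be the ring of invariants of the Weyl group of $\mf k$ in the completion of $S(\h_\oa)$ at $0$, and let $I_\zeta$ be its maximal ideal. The ring $\widehat Z$ acts naturally, by $\g$-endomorphisms, on each $M\in\mc N(\zeta)$; see \cite[Section 4]{MS97} and \cite[Proposition 11]{C21}. Namely, $M$ is a sum of generalized eigenspaces for $Z(\mf k)$, and $\widehat Z$ acts on each through a local homomorphism to the corresponding completion of $Z(\mf k)$. In particular $I_\zeta$ kills every eigenvector of $Z(\mf k)$. Put
\[
\widehat{\mc W}(\zeta)=\{M\in\mc N(\zeta)\mid I_\zeta M=0\}.
\]

The two lemmas that follow are standard; compare \cite{C21}.

\begin{lem}\label{lem:finite}
Let $\mf s$ be $\g$ or $\mf l$. Every simple $\mf s$-module is locally finite over $Z(\mf s_\oa)$. The category $\mc N(\zeta)$ consists of the objects of finite length in $\wt{\mf{Wh}}(\theta,E)$, and it is contained in $\mf{Wh}(\theta,E)$.
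\end{lem}

\begin{proof}
A finitely generated $\mf s$-module $M$ is finitely generated over $\mf s_\oa$. So if $M$ is simple, it has a simple $\mf s_\oa$-quotient $X$, and by adjunction it embeds in
\[
\Hom_{U(\mf s_\oa)}(U(\mf s),X)\cong\textstyle\bigwedge(\mf s_\ob)^*\otimes X.
\]
Since $X$ has a central character, (R1) gives the first claim. It follows that every $\g$-module of finite length is killed by an ideal of finite codimension in $Z(\g_\oa)$. Conversely, by (R2) an object $M$ of $\mc N(\zeta)$ has finite length even over $\g_\oa$, and $M^{\mf n}\subseteq M^{\mf n_\oa}$ is finite-dimensional.
\end{proof}

\subsection{Standard Whittaker modules}
For an $\mf l$-module $S$, put $M^{\mf p}(S)=U\otimes_{U(\mf p)}S$, where $\mf uS=0$.

\begin{lem}\label{lem:standard}
If $S$ is a simple $\un{\mf m}$-Whittaker $\mf l$-module, then $M^{\mf p}(S)$ lies in $\widehat{\mc W}(\zeta)$ and has a unique simple quotient.
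\end{lem}

\begin{proof}
By Lemma \ref{lem:finite}, $S$ contains a homogeneous eigenvector $v$ of $Z(\mf k)$. It generates $M^{\mf p}(S)$ and is killed by a power of $\mf n_\chi$, so $M^{\mf p}(S)$ is $\mf n$-Whittaker. As $Z(\g_\oa)\subseteq Z(\mf k)+U(\g_\oa)\mf u_\oa$, the vector $v$ is also an eigenvector of $Z(\g_\oa)$. By (R1), the $Z(\g_\oa)$-finite vectors of any $\g$-module form a $\g$-submodule. Hence $M^{\mf p}(S)\in\mc N(\zeta)$. The ideal $I_\zeta$ kills $v$, and therefore the whole module.

Finally, $\theta$ is central in $\mf l$ and so acts on $S$ by a scalar. Thus $S$ is the top $\theta$-eigenspace of $M^{\mf p}(S)$. Every proper submodule lies in the sum of the other eigenspaces, so there is a unique maximal one.
\end{proof}

\subsection{The Backelin functor}
Let $\mc C$ be the category of $\mf k$-modules $M=\bigoplus_cM_c$ that are sums of $\theta$-eigenspaces $M_c\in\mc O_{\rm int}(\mf k)$. For $M\in\mc C$ put
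\[
\Gamma M=\Big\{v\in\bigoplus_c\ov{M_c}\ \Big|\ v\text{ is killed by a power of }(\un{\mf m}_\oa)_\chi\Big\}.
\]
By (R3) and (R4), $\Gamma$ is exact and does not vanish on simple Verma modules. If $M$ is a module over $\g$ or $\mf l$, then so is $\Gamma M$, by Lemma \ref{lem:torsion}. On $\mf l$-modules in category $\mc O$, it is the usual Backelin functor $\Gamma^{\mf l}_\zeta$.

For a finite-dimensional $\mf k$-module $F\in\mc C$ we have
\begin{equation}\label{eq:tensor}
\Gamma(F\otimes M)=F\otimes\Gamma M.
\end{equation}
Indeed, put $Y=(\bigoplus_c\ov{M_c})/\Gamma M$. The module $F\otimes\Gamma M$ is $\un{\mf m}_\oa$-Whittaker. The module $F\otimes Y$ has no Whittaker vectors, since over $\un{\mf m}_\oa$ it has a finite filtration by copies of $Y$.

\begin{lem}\label{lem:lift}
Let $\mf s$ be $\g$ or $\mf l$, and let $M\in\mc C$ be an $\mf s$-module. Every $\mf s$-submodule $S$ of $\Gamma M$ equals $\Gamma N$ for some $\mf s$-submodule $N\subseteq M$. Consequently $\Gamma$ sends simple $\mf s$-modules $L,L'\in\mc C$ to simple modules or zero, and $\Gamma L\cong\Gamma L'\neq0$ implies $L\cong L'$.
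\end{lem}

\begin{proof}
We first find a $\mf k$-submodule $N$ with $\Gamma N=S$. Decomposing by parity and by the characters of $Z(\mf k)\ni\theta$, we may assume for this purpose that $M$ lies in one block. By (R4), $A=S^{\un{\mf m}_\oa}$ is an $\End(P)$-submodule of $\Hom(P,M)$. Let $N$ be the sum of the images of the maps in $A$. Since $P$ is projective, $\Hom(P,N)=A$, and so $\Gamma N=S$ by (R3).

Return to general $M$. Exactness gives $\Gamma(N+N')=\Gamma N+\Gamma N'$, and each $M_c$ has finite length. So there is a largest $\mf k$-submodule $N$ with $\Gamma N=S$. Applying $\Gamma$ to the action map $\mf s\otimes N\to M$ and using \eqref{eq:tensor}, we get $\Gamma(\mf sN)=\mf sS\subseteq S$. Hence $\mf sN\subseteq N$.

The claim about simplicity follows. The graph of an isomorphism $\Gamma L\cong\Gamma L'\ne0$ comes from a submodule of $L\oplus L'$ other than $0$, $L$, $L'$ and $L\oplus L'$. This forces $L\cong L'$.
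\end{proof}

Let $L(\la)$ and $L_{\mf l}(\la)$ be the simple modules of highest weight $\la$ over $\g$ and $\mf l$, and put $M^{\mf p}(\la)=M^{\mf p}(L_{\mf l}(\la))$. Let $\Lambda_\zeta$ be the set of $\mf k$-integral $\la$ such that the negative simple root vectors of $\mf k$ act injectively on $L(\la)$. The sets $\Lambda(\nu)$ of \cite{CC25} are the intersections of $\Lambda_\zeta$ with certain cosets $\nu+\Lambda$ of the integral weights. There $\nu$ is fixed by the dot-action of the Weyl group of $\mf k$, so the whole coset is $\mf k$-integral.

\begin{prop}\label{prop:mult}
For $\la\in\Lambda_\zeta$, the $\mf l$-module $L_{\mf l}(\la,\zeta):=\Gamma L_{\mf l}(\la)$ is simple. Put $M(\la,\zeta)=M^{\mf p}(L_{\mf l}(\la,\zeta))$, and let $L(\la,\zeta)$ be its simple quotient. Then
\[
[M(\la,\zeta):L(\mu,\zeta)]=[M^{\mf p}(\la):L(\mu)]\qquad\text{for all }\la,\mu\in\Lambda_\zeta.
\]
\end{prop}

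\begin{proof}
As a $\mf k$-module, $M^{\mf p}(\la)=U(\mf u^-)\otimes L_{\mf l}(\la)$, and $\theta$ has finite-dimensional eigenspaces on $U(\mf u^-)$. So $M^{\mf p}(\la)$ and its subquotients lie in $\mc C$. By \eqref{eq:tensor}, $\Gamma M^{\mf p}(\la)=U(\mf u^-)\otimes\Gamma L_{\mf l}(\la)$. Since $\mf u$ kills $1\otimes\Gamma L_{\mf l}(\la)$, this says that $\Gamma M^{\mf p}(\la)\cong M(\la,\zeta)$.

Take a simple $\mf k$-submodule of $L_{\mf l}(\la)\subseteq L(\la)$. The negative simple root vectors act injectively on it, so its integral highest weight is antidominant and it is a Verma module. Hence $\Gamma L_{\mf l}(\la)$ and $\Gamma L(\la)$ are non-zero, and they are simple by Lemma \ref{lem:lift}. The latter is a quotient of $M(\la,\zeta)$, so $\Gamma L(\la)\cong L(\la,\zeta)$ by Lemma \ref{lem:standard}. Now apply $\Gamma$ to a composition series of $M^{\mf p}(\la)$. By Lemma \ref{lem:lift}, each factor goes to a simple module or zero, and exactly the factors $L(\mu)$ go to $L(\mu,\zeta)$.
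\end{proof}

\section{Finite $W$-superalgebras}\label{sec:W}

\subsection{Skryabin's equivalence}
Put $Q=Q_{\mf m}$, $\wt Q=Q_{\mf n}$ and $\un Q=U(\mf l)/U(\mf l)\un{\mf m}_\chi$. The finite $W$-superalgebras of $\g$ and $\mf l$ are
\[
W=U(\g,E)=\End(Q)=Q^{\mf m},\qquad \un W=U(\mf l,E)=\End(\un Q)=\un Q^{\un{\mf m}}.
\]
We have $\theta\in W$, and $\ad\theta$ defines a grading $W=\bigoplus_{k\in\Z}W_k$.

\begin{lem}[Skryabin, Zhao]\label{lem:skr}
The functor $\Wh(M)=M^{\mf m}$ is an equivalence from $\mf m$-Whittaker $\g$-modules to $W$-modules, with quasi-inverse $Q\otimes_W-$. It preserves finite generation in both directions. The same holds for $\Wh^{\mf l}(M)=M^{\un{\mf m}}$ and $\Sk^{\mf l}=\un Q\otimes_{\un W}-$.
\end{lem}

\begin{proof}
For $\g$ this is the Skryabin equivalence of \cite[Section 3]{Zh14}. It is stated there for finitely generated modules, and extends to all modules by direct limits. For $\mf l$, take Whittaker vectors one queer summand at a time. This shows that $\Wh^{\mf l}$ is exact on $\un{\mf m}$-Whittaker modules. So $\un Q$ is a cyclic projective generator of their category, and Morita theory applies.
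\end{proof}

\subsection{The exchange lemma}
Let $\mf a,\mf b,\mf c$ be admissible subalgebras such that $\mf c$ is an ideal of both $\mf a$ and $\mf b$. Suppose that $\mf b=\mf c\oplus\C y$, where $y$ is homogeneous and $[\theta,y]=ky$ with $k>0$. We say that $\mf b$ arises from $\mf a$ by
\begin{itemize}
\item an \emph{enlargement}, if $\mf a=\mf c$;
\item an \emph{exchange}, if $\mf a=\mf c\oplus\C x$, where $x$ has the parity of $y$, $[\theta,x]=-kx$, $[x,y]\in\mf c$ and $\chi([x,y])=1$.
\end{itemize}
For an enlargement, right multiplication by $y$ is an endomorphism of $Q_{\mf a}$ with cokernel $Q_{\mf b}$.

By a \emph{twist} we mean the pull-back of modules along an even automorphism of $U$, possibly followed by the parity shift. Twists are autoequivalences, and a composite of twists is a twist.

\begin{lem}\label{lem:exchange}
If $\mf b$ arises from $\mf a$ by an exchange, then there are a twist $T$, an integer $\delta$ and an isomorphism $\phi:Q_{\mf a}\to TQ_{\mf b}$ such that $\phi(q\theta)=\phi(q)(\theta+\delta)$ for all $q\in Q_{\mf a}$.
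\end{lem}

\begin{proof}
Let $R\subseteq U$ be the subalgebra generated by $\mf c,x,y,\theta$. Brackets with these generators send $\mf c$ into $\mf c\cap\ker\chi$, so $I=R\mf c_\chi$ is a two-sided ideal of $R$. Write $\equiv$ for congruence modulo $I$. Then $[x,y]\equiv1$. By (G1), $\chi(x)=\chi(y)=0$, and so
\[
U\mf a_\chi=UI+Ux,\qquad U\mf b_\chi=UI+Uy.
\]

Suppose that $x,y$ are odd. Then $x^2\equiv y^2\equiv0$ and $xy+yx\equiv1$. Hence $1_{\mf a}\mapsto x1_{\mf b}$ and $1_{\mf b}\mapsto y1_{\mf a}$ define mutually inverse odd homomorphisms. As $\theta x=x(\theta-k)$, we may take for $T$ the parity shift, with $\delta=-k$.

Suppose that $x,y$ are even. Let $\mathsf L_x$ and $\mathsf R_x$ denote left and right multiplication by $x$ on $U$. Then
\[
\ad(x^2)=(\mathsf L_x+\mathsf R_x)\circ\ad x,
\]
the two factors commute, and $\ad x$ is locally nilpotent. Therefore $\ad(x^2)$ is a locally nilpotent derivation of $U$, and so is $\ad(y^2)$. We obtain automorphisms
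\[
\alpha=\exp\ad(x^2/2),\qquad\beta=\exp\ad(y^2/2),\qquad\tau=\alpha\circ\beta
\]
of $U$. They and their inverses preserve $R$ and $I$, since $x^2,y^2\in R$. From $[x,y]\equiv1$ we get $\alpha(x)=x$, $\alpha(y)\equiv x+y$, $\beta(x)\equiv x-y$ and $\beta(y)=y$. Thus
\[
\tau(x)\equiv-y,\qquad\tau(y)\equiv x+y.
\]
It follows that $\tau(U\mf a_\chi)=U\mf b_\chi$. So $\phi(u1_{\mf a})=\tau(u)1_{\mf b}$ is an isomorphism onto the pull-back of $Q_{\mf b}$ along $\tau$.

The element $\theta-kyx$ commutes with $x$ and $y$ modulo $I$, so $\tau$ fixes it modulo $I$. Hence $\tau(\theta)\equiv\theta-kyx-k(x+y)y$. Since $y1_{\mf b}=0$ and $yx1_{\mf b}=-1_{\mf b}$, we get $\tau(\theta)1_{\mf b}=(\theta+k)1_{\mf b}$. We may take $\delta=k$.
\end{proof}

\subsection{A chain from $\mf m$ to $\mf n$}
The next lemma is the deformation argument of \cite{GGS17}, carried out one vector at a time.

\begin{lem}\label{lem:chain}
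There are admissible subalgebras $\mf m=\mf a_0,\mf a_1,\dots,\mf a_t=\mf n$, each arising from the previous one by an enlargement or an exchange.
\end{lem}

\begin{proof}
For real $s\ge0$, give $\g(i,j)$ the degree $i-sj$. Let $\mf c_s$ be the part of $\g$ of degree $<-1$, and $\mf v_s$ the part of degree $-1$. By (G3), $\mf v_s=\mf v_s^-\oplus\mf v_s^+$ according to the sign of $j$. By (G1), $\chi$ is supported in degree $-2$, and both $\mf v_s^\pm$ are isotropic for $\omega$. If $A\subseteq\mf v_s$ is isotropic, $\theta$-stable and $\Z_2$-graded, then $\mf c_s\oplus A$ is admissible and is an ideal of $\mf c_s\oplus\mf v_s$.

We claim that one can pass from any such $\mf c_s\oplus A$ to $\mf c_s\oplus\mf v_s^+$. If $\mf v_s^+\not\subseteq A$, choose a homogeneous $\theta$-eigenvector $y\in\mf v_s^+\setminus A$, and replace $A$ by $(A\cap y^\perp)\oplus\C y$. With $\mf c=\mf c_s\oplus(A\cap y^\perp)$, this is an enlargement if $y\perp A$. Otherwise it is an exchange, for any homogeneous $\theta$-eigenvector $x\in A$ with $\omega(x,y)=1$. The move increases $\dim(A\cap\mf v_s^+)$, so we eventually reach $A\supseteq\mf v_s^+$. Then $A\cap\mf v_s^-$ is orthogonal to $\mf v_s^+$, and hence to all of $\g$ by (G1). On $\mf v_s^-$ we have $i=-1+sj<0$, so $A\cap\mf v_s^-=0$ by (G2). This proves the claim.

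Let $s_1<\dots<s_d$ be the positive $s$ with $\mf v_s\ne0$, and put $s_0=0$. The subalgebra $\mf c_s$ is constant on each interval between these values. Evaluating it at the two ends of such an interval, and for $s>s_d$, gives
\[
\mf c_{s_r}\oplus\mf v_{s_r}^+=\mf c_{s_{r+1}}\oplus\mf v_{s_{r+1}}^-\quad(0\le r<d),\qquad
\mf c_{s_d}\oplus\mf v_{s_d}^+=\mf n.
\]
Since $\mf m=\mf c_0\oplus l$, it remains to apply the claim at $s_0,s_1,\dots,s_d$ in turn.
\end{proof}

\subsection{The twisted universal Whittaker module}
Put $J=WW_{>0}$ and $D=W/J$. By the PBW theorem, $\wt Q=U(\mf u^-)\otimes\un Q$. Thus
\begin{equation}\label{eq:top}
\ad\theta\text{ has no positive eigenvalue on }\wt Q,\text{ and its kernel is }\un Q.
\end{equation}

\begin{prop}\label{prop:key}
There are a twist $T$ and an integer $\delta$ such that $T\wt Q$ is a quotient of $Q$ and
\[
\Wh(T\wt Q)\cong D.
\]
Under this isomorphism, right multiplication by $\theta+\delta$ on $\wt Q$ corresponds to right multiplication by $\theta$ on $D$. The left ideal $J$ is generated by finitely many homogeneous elements of positive degree.
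\end{prop}

\begin{proof}
Lemmas \ref{lem:exchange} and \ref{lem:chain} give twists $T_r$, integers $\delta_r$, and surjections
\[
Q=X_0\twoheadrightarrow X_1\twoheadrightarrow\dots\twoheadrightarrow X_t,\qquad X_r=T_rQ_{\mf a_r},
\]
which intertwine the right multiplications by $\theta+\delta_r$. Here $T_0$ is the identity and $\delta_0=0$. At an exchange the surjection is bijective. At an enlargement it is the canonical map, with $T_r=T_{r-1}$ and $\delta_r=\delta_{r-1}$.

By Lemma \ref{lem:skr}, $\Wh(X_r)=W/J_r$ for left ideals $0=J_0\subseteq\dots\subseteq J_t$. The endomorphism $\theta+\delta_r$ becomes right multiplication by $\theta$, so each $J_r$ is graded. We take $T=T_t$ and $\delta=\delta_t$, and must show that $J_t=J$.

At an exchange, $J_r=J_{r-1}$. At an enlargement by $y$, the endomorphism $y$ of $X_{r-1}$ becomes right multiplication on $W/J_{r-1}$ by some $w_r\in W$. Thus
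\begin{equation}\label{eq:w}
J_{r-1}w_r\subseteq J_{r-1},\qquad J_r=J_{r-1}+Ww_r.
\end{equation}
Since $[\theta,y]=ky$ and $J_{r-1}$ is graded, we may choose $w_r\in W_k$, where $k>0$. So $J_t$ is generated by the elements $w_r$, and $J_t\subseteq J$.

Suppose that $J_t\ne J$. Then $W/J_t$ contains a non-zero homogeneous element $p_0$ of positive degree. We construct inductively non-zero homogeneous $p_r\in W/J_t$ of positive degree with $J_rp_r=0$. At an exchange put $p_r=p_{r-1}$. Consider an enlargement by $y$. The element $p_{r-1}$ defines a homomorphism $W/J_{r-1}\to W/J_t$, and hence one from $X_{r-1}$ to $X_t$. Undoing the twist $T_r$, we get a homomorphism from $Q_{\mf a_{r-1}}$ to a quotient of $Q_{\mf a_r}$. As $y$ is locally nilpotent on $Q_{\mf a_r}$, this map kills $y^m1_{\mf a_{r-1}}$ for large $m$. Equivalently, $w_r^mp_{r-1}=0$. Let $p_r$ be the last non-zero term of the sequence $w_r^mp_{r-1}$, $m\geq 0$. Then $J_rp_r=0$ by \eqref{eq:w}.

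The element $p_t$ defines a non-zero endomorphism of $W/J_t$ with positive $\ad\theta$-eigenvalue. By Lemma \ref{lem:skr} it corresponds to such an element of $\End(\wt Q)=\wt Q^{\mf n}\subseteq\wt Q$. This contradicts \eqref{eq:top}.
\end{proof}

\subsection{Category $\mc O$ and the main theorem}
Call a $W$-module \emph{locally bounded} if each of its vectors is killed by $W_k$ for all large $k$. Let $\wt{\mc O}(\theta,E)$ be the category of finitely generated locally bounded modules. Put
\[
W^0=W_{\ge0}/(W_{\ge0}\cap J),\qquad\mc F(N)=\{v\in N\mid W_{>0}v=0\}=\Hom(D,N).
\]
The functor $\mc F$ takes values in $W^0$-modules. Its left adjoint is the Verma functor
\[
\mc M^{\theta,E}(V)=W\otimes_{W_{\ge0}}V=D\otimes_{W^0}V.
\]
Let $\mc O(\theta,E)$ and $\mc O(\theta,E)^{\rm fin}$ be the full subcategories of $\wt{\mc O}(\theta,E)$ defined by $\dim\mc F(N)<\infty$ and by finite length, respectively. On the Whittaker side, $\mc G(M)=M^{\mf n}=\Hom(\wt Q,M)$ is a $\un W$-module, and the left adjoint of $\mc G$ is
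\[
M^{\theta,E}(V)=M^{\mf p}(\Sk^{\mf l}V)=\wt Q\otimes_{\un W}V.
\]

\begin{prop}\label{prop:equiv}
With $T$ as in Proposition \ref{prop:key}, the functor $\mc K=\Wh\circ\,T$ is an equivalence $\wt{\mf{Wh}}(\theta,E)\to\wt{\mc O}(\theta,E)$. There is an isomorphism $\un W\cong W^0$ under which
\[
\mc F\circ\mc K\cong\mc G,\qquad\mc K\circ M^{\theta,E}\cong\mc M^{\theta,E}.
\]
\end{prop}

\begin{proof}
We first check that a $W$-module $N$ is locally bounded if and only if it is $D$-torsion. The vectors killed by $W_k$ for all large $k$ form a submodule $N'$. Let $w_r\in W_{k_r}$ be the finitely many generators of $J$. For $k>0$ we have $W_k\subseteq\sum_rW_{k-k_r}w_r$, so $W_{>0}v\subseteq N'$ implies $v\in N'$. Thus $\mc F(N/N')=0$, and a $D$-torsion module is locally bounded. Conversely, let $v\neq0$ lie in a quotient of a locally bounded module, and let $k\ge0$ be maximal with $W_kv\ne0$. Then $W_{>0}$ kills $W_kv$.

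By Lemma \ref{lem:torsion}, $T$ identifies $\mf n$-Whittaker modules with $T\wt Q$-torsion modules. These are $\mf m$-Whittaker, because $T\wt Q$ is a quotient of $Q$. By Lemma \ref{lem:skr} and Proposition \ref{prop:key}, $\Wh$ identifies them with $D$-torsion modules. Both steps respect finite generation, which proves the first claim.

The isomorphism $\mc K(\wt Q)\cong D$ induces $\End(\wt Q)\cong\End(D)$, sending $\theta+\delta$ to $\theta$. Take the centralizers of these two elements. In $\End(\wt Q)=\wt Q^{\mf n}$ we get $\un Q^{\un{\mf m}}=\un W$, by \eqref{eq:top}. In $\End(D)=\mc F(D)$ we get the degree zero part of $D$, which is $W^0$. Hence $\un W\cong W^0$, and $\mc K(\wt Q)\cong D$ as bimodules. Therefore
\[
\mc G(M)=\Hom(\wt Q,M)\cong\Hom(D,\mc KM)=\mc F(\mc KM)
\]
naturally as $\un W$-modules. Passing to left adjoints gives the last isomorphism.
\end{proof}

From now on we identify $\un W$ with $W^0$. As in \cite{CC25}, we transport the action of $\widehat Z$ along $\mc K$, and let $\mc O^0(\theta,E)^{\rm fin}$ be the full subcategory of $\mc O(\theta,E)^{\rm fin}$ killed by $I_\zeta$. This makes sense by Lemma \ref{lem:finite}. For $\la\in\Lambda_\zeta$ put $V_\la=\Wh^{\mf l}L_{\mf l}(\la,\zeta)$, a simple $\un W$-module.

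\begin{thm}[{\cite[Theorem 25]{CC25}}]\label{thm:main}
The functor $\mc K$ restricts to equivalences in all columns of the commutative diagram
\[
\begin{array}{ccccccc}
\widehat{\mc W}(\zeta)&\hookrightarrow&\mc N(\zeta)&\hookrightarrow&\mf{Wh}(\theta,E)&\hookrightarrow&\wt{\mf{Wh}}(\theta,E)\\[2pt]
\big\downarrow&&\big\downarrow&&\big\downarrow&&\big\downarrow\\[2pt]
\mc O^0(\theta,E)^{\rm fin}&\hookrightarrow&\mc O(\theta,E)^{\rm fin}&\hookrightarrow&\mc O(\theta,E)&\hookrightarrow&\wt{\mc O}(\theta,E).
\end{array}
\]
Moreover:
\begin{enumerate}
\item For each simple $U(\mf l,E)$-module $V$, the Verma module $\mc M^{\theta,E}(V)$ has a unique simple quotient $\mc L^{\theta,E}(V)$, and both lie in $\mc O^0(\theta,E)^{\rm fin}$.
\item Every simple object of $\wt{\mc O}(\theta,E)$ has the form $\mc L^{\theta,E}(V)$.
\item For all $\la,\mu\in\Lambda_\zeta$, and in particular for all $\la,\mu\in\Lambda(\nu)$,
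\[
[\mc M^{\theta,E}(V_\la):\mc L^{\theta,E}(V_\mu)]=[M^{\mf p}(\la):L(\mu)].
\]
\end{enumerate}
\end{thm}

\begin{proof}
The fourth column is Proposition \ref{prop:equiv}, and the third follows from $\mc F\circ\mc K\cong\mc G$. The second column and the middle inclusions follow from Lemma \ref{lem:finite}. The first column holds by definition.

If $V$ is simple, then so is $\Sk^{\mf l}V$, and $\mc M^{\theta,E}(V)\cong\mc KM^{\mf p}(\Sk^{\mf l}V)$. So (1) follows from Lemma \ref{lem:standard}.

A simple object $N$ of $\wt{\mc O}(\theta,E)$ lies in $\mc O(\theta,E)$ by the diagram. Thus $\mc F(N)$ is non-zero and finite-dimensional, and it contains a simple submodule $V$. By adjunction $N$ is a quotient of $\mc M^{\theta,E}(V)$, which proves (2).

Finally, $\mc M^{\theta,E}(V_\la)\cong\mc KM(\la,\zeta)$, and hence $\mc L^{\theta,E}(V_\mu)\cong\mc KL(\mu,\zeta)$. So (3) is Proposition \ref{prop:mult}.
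\end{proof}

\begin{rem}
The classification in \cite[Theorem 10]{CC25} also follows. By (2), each simple object of $\mc N(\zeta)$ is the simple quotient of $M^{\mf p}(S)$ for a simple $\un{\mf m}$-Whittaker $\mf l$-module $S$. The module $S$ is recovered as its top $\theta$-eigenspace.
\end{rem}

\begin{rem}
The proof of Proposition \ref{prop:equiv} uses only (G1)--(G3) and Skryabin's equivalence. Condition (G3) can be dropped: add the Lagrangian subspace $l\cap\g(-1,0)$ of $\g(-1,0)$ to $\un{\mf m}$, and to both $\mf v_s^\pm$ in Lemma \ref{lem:chain}, and keep it throughout the moves. For a reductive Lie algebra the same argument therefore gives the equivalence of \cite[Theorem 4.1]{Lo12} for arbitrary $e$ and $\theta$, together with its compatibility with $\mc F$, $\mc G$ and the Verma functors.
\end{rem}

\end{document}
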